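\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\cyc}{\mathrm{cyc}}
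\DeclareMathOperator{\Res}{Res}

\begin{document}
\raggedbottom
\title[Lifting with prescribed monodromy]
{Lifting dihedral actions of order $2p^n$ with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of odd characteristic $p$.
A lift to characteristic zero of an action of $D_{p^n}$ on $k[[z]]$
has a type, which records the local monodromy at its branch points.
Kalita and Ray proved that some lift exists when $n=2$, and Hayashi
proved this for all $n$.

We determine the types of all the lifts, for every $n$ and every action.
A type with the right numbers of branch points occurs if and only if
one coefficient of an explicit power series is nonzero. This coefficient
depends only on the type modulo $p$. Moreover, every lift of the
$D_p$-quotient extends to a lift of the whole action with any compatible
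type. The same results hold for cyclic $p$-groups, and for
$C_{p^n}\rtimes C_m$ when $C_m$ acts faithfully, $p\nmid m$, and the
Katz--Gabber--Bertin obstruction vanishes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Fix an algebraically closed field $k$ of characteristic $p>0$, with ring
of Witt vectors $W(k)$. A \emph{local action} of a finite group $G$ is a
faithful action on $k[[z]]$ by $k$-automorphisms. A \emph{lift} is an
action on $R[[Z]]$ by $R$-automorphisms which reduces to the given one,
where $R$ is a discrete valuation ring finite over $W(k)$. A Galois cover
of curves over $k$ lifts to characteristic zero exactly when all its
local actions do \cite[Theorem~2.2]{CGH}.

Cyclic actions always lift, by Obus--Wewers \cite{OW} and Pop \cite{Pop}.
For odd $p$, Chinburg, Guralnick and Harbater conjectured the same for
the dihedral group $D_{p^n}$ of order $2p^n$. This was shown for $D_p$ by
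Bouw and Wewers \cite{BW}, for $D_9$ by Obus \cite{Obus}, and for $D_{25}$
and $D_{27}$ in \cite{DDKOT}. Kalita and Ray settled the case $n=2$
\cite[Theorem~1.1]{KR}, and Hayashi has since settled the general case
\cite[Theorem~1.1]{Hayashi}.

These theorems produce one lift. A cover in characteristic zero has
discrete invariants which its reduction does not determine, and we ask
which values they take on the lifts of a given action. We treat cyclic,
dihedral and metacyclic groups together. Let $m$ divide $p-1$, let
$H\subset\Z_p^\times$ be the subgroup of order $m$, and set
\[
 G=\Z/p^n\Z\rtimes H .
\]
Thus $G$ is cyclic for $m=1$ and dihedral for $m=2$. We also regard $H$
as a subgroup of $\Fp^\times$. Let $\sigma$ generate $\Z/p^n\Z$. Given a
local $G$-action, write $u_1,\ldots,u_n$ for the upper ramification jumps
of $\langle\sigma\rangle$. We assume throughout that
\begin{equation}\label{eq-kgb}
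 u_1\equiv-1\pmod m .
\end{equation}
This is automatic for $m\le2$. In general it says that the
Katz--Gabber--Bertin obstruction vanishes, so it is necessary for lifting
\cite[Proposition~1.6]{Obus}.

Fix compatible primitive roots of unity $\zeta_{p^i}$. A lift acts on the
open unit disk. If the stabilizer of a geometric point has order divisible
by $p$, then it is a subgroup of $\langle\sigma\rangle$, say of order
$p^i$. It has a unique element $\sigma^a$ acting on the cotangent space by
$\zeta_{p^i}$. Moving the point in its orbit multiplies $a$ by an element
of $H$. The \emph{type} of the lift is the list of these nonzero elements
of $\Z/p^n\Z$, with one entry for each orbit. It is taken up to order and
up to multiplication of each entry by $H$.

\begin{definition}\label{def-admissible}
A list of nonzero elements of $\Z/p^n\Z$ is \emph{admissible} if exactly
$(u_i+1)/m$ of its entries are nonzero modulo $p^i$ for $1\le i\le n$.
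When $m=1$, we also require the sum of the entries to be zero.
\end{definition}

The type of a lift is admissible (Lemma~\ref{lem-kummer}). For $n=1$, it
is the list of residues of certain logarithmic differentials
\cite{GM,Henrio,BW}. Bouw, Wewers and Zapponi obtained existence and
nonexistence results for such differentials with given residues
\cite{BWZ}. For $n>1$, the constructions above choose the type to suit the
proof. Kalita and Ray use the residues of two explicit differentials
\cite[Section~3]{KR}. Hayashi attaches a finite scheme to a tuple of
exponents and shows that it is nonempty for suitable tuples
\cite[Theorem~6.1]{Hayashi}. His argument treats reduced jumps and
quotients whose branch points lie in a small disk.

\subsection{Main results}

Our first theorem decides which admissible types occur.

\begin{theorem}\label{thm-main}
Let $p$ be odd and $n\ge1$, and consider any local $D_{p^n}$-action. Let
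$a$ be an admissible list, and let $a_1,\ldots,a_d$ be its entries prime
to $p$, so that $u_1=2d-1$. The action has a lift of type $a$ if and only
if the coefficient of $t_1\cdots t_d$ in
\[
 \prod_{l=1}^{(p-1)/2}
 \Bigl(1+4\sum_{i=1}^d t_i\sin^2\frac{\pi l a_i}{p}\Bigr)^{u_1/p}
\]
is nonzero.
\end{theorem}

The entries divisible by $p$ are therefore unrestricted, and the answer
depends on the action only through its jumps. The next theorem shows that
the condition is mild and that it cannot be omitted.

\begin{theorem}\label{thm-explicit}
Keep the notation of Theorem~\ref{thm-main}.
\begin{enumerate}
\item After replacing the single entry $a_1$ by a suitable unit, there is
a lift of type $a$.
\item If $a_i\equiv\pm1\pmod p$ for $1\le i\le d$, there is a lift of type
$a$ if and only if $u_1\equiv\pm1\pmod p$.
\item If $p=3$ or $u_1=1$, every admissible list is the type of a lift.
\end{enumerate}
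\end{theorem}

Part (1) contains the theorems of Kalita--Ray and Hayashi, which we do not
use. For general $m$ and a list $b=(b_1,\ldots,b_d)$ in $\Fp^\times$, let
$N(b)$ be the coefficient of $t_1\cdots t_d$ in
\begin{equation}\label{eq-N}
 \prod_{\zeta}\Bigl(1+\sum_{i=1}^d t_i\sum_{\alpha\in H}
 (1-\zeta^{\alpha b_i})\Bigr)^{(md-1)/p}.
\end{equation}
Here $\zeta$ runs over representatives of the $H$-orbits of primitive
$p$-th roots of unity.

\begin{theorem}\label{thm-general}
Let $p$ be any prime. Consider a local $G$-action satisfying
\eqref{eq-kgb}, and let $a$ be an admissible list.
\begin{enumerate}
\item The action has a lift of type $a$ if and only if $N(\bar a)\ne0$,
where $\bar a$ is the list of nonzero entries of $a$ modulo $p$.
\item Let $1\le i<n$. Take any lift of the induced action of
$\Z/p^i\Z\rtimes H$ whose type is the list of nonzero entries of $a$
modulo $p^i$. After a finite extension of $R$, it is the quotient of a
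lift of type $a$.
\end{enumerate}
\end{theorem}

If one forgets the types, part (2) is the refined lifting problem, posed
for cyclic groups by Sa\"idi \cite{Saidi}.\footnote{The preprint \cite{KR}
is also listed under the title \emph{The refined local lifting conjecture
for metacyclic groups}. We refer to the version of November 22, 2026. Our
contribution is the control of the type, and we claim no priority for the
statements obtained by forgetting it.} The number $N(b)$ is computed by a
finite recursion, see \eqref{eq-recursion} and Lemma~\ref{lem-identify}.
We do not give a closed description of all $b$ for which it vanishes, and
we do not control the ring $R$.

The proof begins by tilting a closed disk. This turns the lifting problem
into congruences for weighted power sums in characteristic $p$
(Section~\ref{sec-prelim}). They are an exact form of the moment equations
of \cite{GM,Obus,KR}. In Section~\ref{sec-limit} we degenerate the graph
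of the power sums and compute the class of the limit. The resulting
recursion is the one Sugiyama found for complex polynomials with given
fixed point multipliers \cite{Sugiyama}, with sums now taken modulo $p$.
See also Chen and Prado \cite{CP}. In Section~\ref{sec-coeff} we solve the
recursion and show that all but one or two entries of $b$ can be chosen
freely subject to $N(b)\ne0$. In Section~\ref{sec-new} we use this freedom
to place the new branch points above an arbitrary lift of the quotient.

\section{Preliminaries}\label{sec-prelim}

\subsection{Witt equations and Kummer equations}

Set $q=p^n$ and
\[
 J=\{j\ge0\mid j\equiv-1\pmod m\}.
\]
Since $p\equiv1\pmod m$, we have $j\in J$ if and only if $pj\in J$. Note
that $0\in J$ only when $m=1$. We write $[\,\cdot\,]$ for Teichm\"uller
representatives and $\varphi$ for Frobenius on Witt vectors.

Write the invariants of $\sigma$ as $k[[x]]$, where $G$ acts on $x$
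through the substitutions $x\mapsto\alpha x$ with $\alpha\in H$. The
cyclic extension has a unique equation
\begin{equation}\label{eq-witt}
 \varphi(y)-y=\sum_{p\nmid j}\gamma_j[x^{-j}],\qquad \sigma(y)=y+1,
\end{equation}
with finitely many nonzero $\gamma_j\in W_n(k)$, $j>0$. The jump $u_i$ is
the largest $jp^l$ for which $p^l\gamma_j\not\equiv0\pmod{p^i}$
\cite[Section~3]{KW}. Thus $p\nmid u_1$, and for $i>1$ either
$u_i=pu_{i-1}$, or $u_i>pu_{i-1}$ and $p\nmid u_i$. The class of
\eqref{eq-witt} is an eigenvector for $x\mapsto\alpha x$. By
\eqref{eq-kgb}, the eigenvalue is $\alpha$, and $\gamma_j=0$ unless
$j\in J$.

Let $\bC$ be the completed algebraic closure of the fraction field of
$W(k)$. Let $X$ be a variable reducing to $x$, and set $T=1/X$. Equation
\eqref{eq-witt} defines an \'etale cover of $\operatorname{Spec}k[x^{-1}]$,
which lifts uniquely to $W(k)\langle T\rangle$. By Kummer theory and our
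choice of $\zeta_q$, it gives a class
\[
 \chi\in\bC\langle T\rangle^\times/\bC\langle T\rangle^{\times q}.
\]
For a list $a$ and points $\xi_i\in\bC$ with $|\xi_i|<1$, set
\[
 A_{\xi,a}(T)=\prod_i\prod_{\alpha\in H}(1-\alpha\xi_iT)^{\alpha a_i}.
\]
This is well defined modulo $q$-th powers. Its class does not change under
a sufficiently small change of the $\xi_i$.

\begin{lemma}\label{lem-kummer}
Let $a$ be admissible. Suppose that the $\xi_i$ are algebraic over $W(k)$,
that the points $\alpha\xi_i$ are distinct, and that $A_{\xi,a}$
represents $\chi$. Then $Y^q=A_{\xi,a}$ defines a lift of type $a$.
Conversely, the type of every lift is admissible, and after a finite
extension of $R$ every lift arises in this way.
\end{lemma}

\begin{proof}
Take $R$ large and let $\mathcal Y$ be the normalization of $\PP^1_R$ in
the Kummer cover. The equality of classes holds over the fraction field of
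$R$, because a $q$-th root with constant term one is unique. Hence the
special fibre of $\mathcal Y$ is irreducible and generically reduced, with
the function field given by \eqref{eq-witt}. It is reduced since
$\mathcal Y$ is normal. The different of its normalization has degree
$\sum_i(p^i-p^{i-1})(u_i+1)$. That of the generic fibre has degree
$\sum_i(p^i-p^{i-1})n_i$, where $n_i$ counts the branch points with
exponent nonzero modulo $p^i$. These degrees agree by admissibility. So
the special fibre has the same genus as its normalization and is smooth.

The substitution $X\mapsto\alpha X$ raises $A_{\xi,a}$ to the power
$\alpha$ modulo $q$-th powers. Thus $\mathcal Y$ is Galois over the line
with coordinate $X^m$, and its group maps isomorphically to that of the
special fibre. Completion above $x=0$ gives a lift. The inertia generator
at $\xi_i$ multiplies $Y$ by $\zeta_q^{a_i}$, so the type is $a$.

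Conversely, write the $\sigma$-invariants of a lift as $R[[X]]$, with $G$
acting on $X$ through $H$. Patch the lift to the \'etale cover of the
$T$-disk, as in the proof of \cite[Theorem~2.2]{CGH}. This gives a smooth
cover of $\PP^1_R$ with $G$-action. Its generic fibre is a Kummer cover,
branched only in $|X|<1$, whose class restricts to $\chi$. That class has
eigenvalue $\alpha$ under $X\mapsto\alpha X$, because $\chi$ does. Its
equation therefore has the stated form. The exponents have sum zero since
infinity is unramified. Riemann--Hurwitz for the successive quotients
gives $n_i=u_i+1$.
\end{proof}

\subsection{Passage to power sums}

Let $K$ be the tilt of $\bC$ \cite[Section~3]{Scholze}. It is an
algebraically closed valued field of characteristic $p$ containing $k$.
Let $\cO$ be its valuation ring and $\fm$ its maximal ideal, so that
$\cO/\fm=k$. The multiplicative map $x\mapsto x^\sharp$ from $K$ to $\bC$
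is surjective and preserves absolute values. Set
\[
 \varepsilon=(1,\zeta_p,\zeta_{p^2},\ldots),\qquad
 \varpi=\varepsilon-1\in\fm,\qquad \mu=[\varepsilon]-1\in W_n(\fm).
\]
Then $\varepsilon^\sharp=1$ and $|\varpi|=|p|^{p/(p-1)}$. The element
$\mu$ is invertible in $W_n(K)$. An element of $W_n(K)$ \emph{reduces to}
$\rho\in W_n(k)$ if it lies in $W_n(\cO)$ and has image $\rho$.

\begin{lemma}\label{lem-tilt}
There is a unit $g_0\in W_n(k)$, compatible with lowering $n$, with the
following property. Let $x_i\in\fm$ and $\xi_i=x_i^\sharp$. Then
$A_{\xi,a}$ represents $\chi$ if and only if $\mu^{-1}\sum_ia_i[x_i]^j$
reduces to $j\gamma_j/(mg_0)$ for every $j\in J$ prime to $p$.
\end{lemma}

\begin{proof}
Suppose that a unit of $\bC\langle T\rangle$ has a $q$-th root in
$\bC\langle T^{1/p^\infty}\rangle$. The automorphism
$T^{1/p^l}\mapsto\zeta_{p^l}T^{1/p^l}$ multiplies the root by a root of
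unity, which is one by inspection of the constant term. So the root lies
in $\bC\langle T\rangle$. Thus pullback to the perfectoid disk is
injective on Kummer classes.

By tilting \cite[Theorem~7.12]{Scholze} and Artin--Schreier--Witt theory,
the $\Z/q\Z$-covers of the perfectoid disk are classified by the cokernel
of $\varphi-1$ on $W_n(K\langle T^{1/p^\infty}\rangle)$. The map
$(g_j)\mapsto\sum g_j[T^j]$ identifies this cokernel with
\[
 \bigoplus_{j>0,\ p\nmid j}W_n(K)/W_n(\fm).
\]
Indeed, for $n=1$ constants and series with coefficients in $\fm$ lie in
the image of $\varphi-1$, and the inverse map sends $\sum f_iT^i$ to the
elements $\sum_{l\in\Z}\varphi^{-l}(f_{jp^l})$ modulo $\fm$. The general
case follows by induction. We obtain an injective homomorphism
$A\mapsto(g_j(A))$ on Kummer classes. Tilting is compatible with reduction
of \'etale covers of the integral models, so $g_j(\chi)=\gamma_j$. By
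functoriality, replacing $T$ by $y^\sharp T$ with $y\in\cO$ multiplies
$g_j$ by $[y]^j$. Replacing $T$ by $T^j$ with $p\nmid j$ moves $g_1$ to
position $j$.

For $x\in\fm$, write $g_j(x)=g_j(1-x^\sharp T)$. Factoring
$1-(x^\sharp T)^j$ gives $g_1(x^j)=jg_j(x)$. Choose $x_0\in\fm$ with
$|x_0|$ so close to one that $\mu\in[x_0]W_n(\cO)$. Choose $g\in W_n(K)$
such that $g[x_0]$ represents $g_1(x_0)$. Then
\begin{equation}\label{eq-gj}
 g_j(x)\equiv g[x]^j/j\pmod{W_n(\fm)}\qquad\text{for }|x|\le|x_0|.
\end{equation}
Let $x_0',g'$ be a second choice with $|x_0'|\ge|x_0|$. Then
$(g-g')[x_0]\in W_n(\fm)$, so $\mu(g-g')\in W_n(\fm)$. Also
$g_1(\varepsilon x_0')=g_1(x_0')$, so $\mu g'[x_0']\in W_n(\fm)$. Hence
$\mu g[x_0']\in W_n(\fm)$. Letting $|x_0'|$ tend to one gives
$\mu g\in W_n(\cO)$, and its reduction $g_0$ is independent of the choices.

If $g_0$ were not a unit, then \eqref{eq-gj} with $n=1$ would make
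$1-\varpi^\sharp T$ a $p$-th power. This is false, since the coefficients
of $(1-\varpi^\sharp T)^{1/p}$ do not tend to zero. Finally, take
$|x_0|\ge|x_i|$ for all $i$ and sum \eqref{eq-gj} over the factors of
$A_{\xi,a}$. The result is $(mg/j)\sum_ia_i[x_i]^j$ for $j\in J$, and zero
for $j\notin J$.
\end{proof}

For $j\in J$, define $\rho_j\in W_n(k)$ by
\begin{equation}\label{eq-rho}
 \rho_j=\frac{j\gamma_j}{mg_0}\ \text{ if }p\nmid j,\qquad
 \rho_{pj}=p\varphi(\rho_j),\qquad \rho_0=0\ \text{ if }m=1 .
\end{equation}
Then $u_i$ is the largest $j$ with $\rho_j\not\equiv0\pmod{p^i}$. For an
admissible list $a$, call a family of points $x_i\in\fm$ a \emph{solution
of level $n$} if
\begin{equation}\label{eq-solution}
 \mu^{-1}\sum_ia_i[x_i]^j\ \text{ reduces to }\ \rho_j
 \quad\text{for every }j\in J.
\end{equation}
Since $\varphi(\mu)/\mu$ reduces to $p$, the condition for $j$ implies the
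condition for $pj$. By Lemmas~\ref{lem-kummer} and~\ref{lem-tilt}, a lift
of type $a$ gives a solution. Conversely, a solution gives a lift of type
$a$ once the $x_i^\sharp$ are moved slightly to algebraic points whose
multiples by $H$ are all distinct.

\subsection{Recurrent sequences and exact differentials}

A \emph{sequence} will always be indexed by $J$. A polynomial
$Q(S)=\sum_lQ_lS^l$ \emph{annihilates} a sequence $c$ if
$\sum_lQ_lc_{j+ml}=0$ for all $j\in J$. Set
\[
 \omega_c=\sum_{j\in J}c_jX^{-j-1}dX .
\]
If $Q$ is monic of degree $r$, it annihilates $c$ exactly when
$\omega_c=B(X^m)\,dX/Q(X^m)$ with $\deg B<r$. The first $r$ terms are
coordinates on the space of such sequences, and the coordinates
$(0,\ldots,0,1)$ give $dX/Q(X^m)$. Over $k$, the Cartier operator sends
$\omega_c$ to $\sum c_{pj}^{1/p}X^{-j-1}dX$. So $\omega_c$ is exact if and
only if every $c_{pj}$ vanishes.

\begin{lemma}\label{lem-dimension}
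Let $-1\le M_0\le M$ be integers congruent to $-1$ modulo $m$. Consider
the monic polynomials $Q$ over $k$ of degree $(M+1)/m$ which are divisible
by $S^{(M_0+1)/m}$ and for which $dX/Q(X^m)$ is exact. They form a closed
set of dimension at most
\[
 \#\{j\in J\mid p\mid j,\ M_0<j\le M\}.
\]
\end{lemma}

\begin{proof}
Stratify by the multiplicities of the roots. After increasing $M_0$, we
may write $Q=S^{(M_0+1)/m}Q_0Q_1^p$, where $Q_0=\prod(S-y_i)^{\beta_i}$,
the $y_i$ are distinct and nonzero, and $0<\beta_i<p$. Exactness does not
depend on $Q_1$. This factor adds at most $\deg Q_1$ to the dimension and
exactly $\deg Q_1$ to the bound. So assume $Q_1=1$.

A tangent vector $(\dot y_i)$ to the locus of exactness gives an exact
differential
\[
 \dot\omega=\sum_i\frac{\beta_i\dot y_i}{X^m-y_i}\cdot\frac{dX}{Q(X^m)}
 =O(X^{-M-m-1})\,dX,
\]
and $\dot\omega$ determines the vector. Integrate its partial fractions
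and project onto $Xk(X^m)$ by averaging over $H$. If $M_0=-1$, normalize
the primitive to vanish at zero. We obtain a primitive
$f=X^{-M_0}B(X^m)/Q_0(X^m)$, with $B$ a polynomial, which has an expansion
$\sum_{j\in J}f_jX^{-j}$ at infinity. We have $jf_j=0$ for $j\le M$.
Subtract the terms with $j\le M_0$, which are $p$-th powers. Then
$\deg B<\deg Q_0$, so $f$ is determined by the $f_j$ with $M_0<j\le M$.
Only those with $p\mid j$ can be nonzero.
\end{proof}

\section{The limit of the power sums}\label{sec-limit}

Let $a=(a_1,\ldots,a_d)$ be a list in $\Fp^\times$, and set $M=md-1$. For
$x\in\A^d$, set
\[
 s_j(x)=\sum_ia_ix_i^j\quad(j\in J),\qquad P(S)=\prod_i(S-x_i^m).
\]
Let $\cW\simeq\A^d\times\A^d$ be the space of pairs $(x,c)$ for which $P$
annihilates $c$. Take the closure in $\A^1\times\cW$ of the locus
\[
 v\ne0,\qquad vc=s(x),
\]
and let $L(a)$ be the cycle of its fibre at $v=0$. It is an effective
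cycle of dimension $d$. Since $c_{pj}=v^{p-1}c_j^p$ on the closure,
$\omega_c$ is exact on $L(a)$. If $m=1$ and $\sum a_i\ne0$, then $L(a)=0$.
Let $\be\in\cW$ be the point with $x=0$ and $c=(0,\ldots,0,1)$. In this
section we decide whether $\be$ lies on $L(a)$. The superscript $\cyc$
refers to the same constructions for $m=1$.

A \emph{pattern} $\pi$ consists of a subset $B_0$ of $\{1,\ldots,d\}$, a
partition of its complement into $\ell=\ell(\pi)$ blocks $B$, and elements
$(\alpha_i)_{i\in B}$ of $H$ for each block, up to a common factor. For
$m=1$ we require $B_0=\emptyset$. A point $x$ has pattern $\pi$ if $x_i=0$
on $B_0$ and $\alpha_ix_i$ has a constant value $x_B$ on each block. Here
the $x_B^m$ must be distinct, and nonzero if $m>1$. The \emph{top} pattern
has $B_0=\{1,\ldots,d\}$ if $m>1$, and has one block if $m=1$.

Let $N_\pi\subset\cW$ be the closure of the set of $(x,c)$ such that $x$
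has pattern $\pi$ and all residues of $\omega_c$ vanish. It is irreducible
of dimension $\ell+(d-\ell)=d$. The union of the $N_\pi$ is the closed set
of differentials without residues. Make the same definition over the
fraction field of $W(k)$, take the closure over $W(k)$, and let $E_\pi$ be
the cycle of the special fibre. Both $L(a)$ and $E_\pi$ are combinations
of the varieties $N_{\pi'}$. For the top pattern we have $E_\pi=N_\pi$.

\begin{lemma}\label{lem-factor}
There are integers $\nu(a)$, with $\nu(\emptyset)=1$, such that
\[
 L(a)=\sum_\pi\nu_\pi(a)E_\pi,\qquad
 \nu_\pi(a)=\nu\bigl((a_i)_{i\in B_0}\bigr)
 \prod_B\nu^{\cyc}\bigl((\alpha_ia_i)_{i\in B}\bigr).
\]
The number $\nu^{\cyc}(a)$ vanishes unless $\sum a_i=0$, and it is
unchanged by scaling $a$.
\end{lemma}

\begin{proof}
We treat $m=1$ first, and in each case use induction on $d$. Let $x$ have
a pattern other than the top one. Near $x$, partial fractions identify
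$\cW$ with an open subset of the product of the space $\cW$ for $B_0$ and
the spaces $\cW^{\cyc}$ for the blocks, in the variables $\alpha_ix_i$.
The differential $\omega_{s(x)}$ has residue $\alpha a_i/m$ at
$\alpha x_i$. So its graph corresponds to the product of the graphs for
$(a_i)_{i\in B_0}$ and for the lists $(\alpha_ia_i/m)_{i\in B}$.

A fibre product of schemes flat over $\A^1$ is flat. Hence $L(a)$ is,
near $x$, the product of the cycles $L$ of the factors. Scaling a list
only rescales $v$ and does not change its cycle. Flatness over $W(k)$
shows in the same way that the $E_\pi$ which meet this neighbourhood are
the products of the cycles $E$ of the factors. By induction, the formula
holds away from the top pattern. The difference between $L(a)$ and the sum
over the other patterns is thus a multiple of $N_{\mathrm{top}}$. We
define $\nu(a)$ to be this multiple. The last assertions follow by the
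same induction.
\end{proof}

Let $j_1<j_2<\cdots$ be the positive elements of $J$, and set $j_0=0$.

\begin{proposition}\label{prop-limit}
Assume that $\sum a_i=0$ if $m=1$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq-recursion}
 \sum_\pi\frac{\nu_\pi(a)}{j_1j_2\cdots j_{d-\ell(\pi)}}=1 .
\end{equation}
\item If $p\nmid M$, then $\be$ lies on $L(a)$ if and only if
$\nu(a)\ne0$.
\item Let $m=1$. If $d\le p$, then $\nu(a)\ge0$. If $p\nmid M$, then
\[
 (-1)^{\lfloor M/p\rfloor}\nu(a)=\sum_\pi\delta_\pi\,\nu_\pi(a),
\]
where $\pi$ runs over the partitions into blocks of size between $2$ and
$p$, and the integers $\delta_\pi\ge0$ depend only on the block sizes.
\end{enumerate}
\end{proposition}

\begin{proof}
If $m=1$, all our cycles lie in the hyperplane $c_0=0$, and we take it as
the ambient space. For $w\in\Z$, let $\mathbb G_m$ act with weight $1$ on
each $x_i$ and weight $j-w$ on $c_j$. The equivariant Chow ring of the
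ambient space is a polynomial ring in one generator \cite{EG}. The class
of an invariant cycle of dimension $d$ is an integer $\deg_w$ times a
power of this generator. Our cycles are bihomogeneous for the weights
$\deg x_i=(1,0)$ and $\deg c_j=(j,1)$. So $\deg_w$ is read from the
bigraded Hilbert function, and it is preserved by specialization over
$W(k)$.

In characteristic zero, the differentials defining $N_\pi$ are the $df$
with
\[
 f=\frac{X^{1-m|B_0|}\,C(X^m)}{\prod_B(X^m-x_B^m)^{|B|-1}}\quad(m>1),
 \qquad
 f=\frac{C(X)}{\prod_B(X-x_B)^{|B|-1}}\quad(m=1),
\]
where $\deg C<d-\ell$. For all values of the $x_B$, distinct or not, the
coefficients $c_{j_1},\ldots,c_{j_{d-\ell}}$ of $df$ are coordinates on
this space. So $N_\pi$ in characteristic zero is cut out by linear
equations in $x$ and one equation for each remaining $c_j$. Therefore
\begin{equation}\label{eq-degE}
 \deg_wE_\pi=\prod_{j\in J,\ j_{d-\ell}<j\le M}(j-w).
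\end{equation}
For $w=0$, the cycle $L(a)$ is equivariantly rationally equivalent to the
graph $c=s(x)$. Thus $\deg_0L(a)$ is the product of all $j\in J$ with
$0<j\le M$. Lemma~\ref{lem-factor} and \eqref{eq-degE} now give (1). For
$w=M$, they give
\begin{equation}\label{eq-degM}
 \deg_ML(a)=\nu(a).
\end{equation}

Suppose $p\nmid M$, take $w=M$, and let $N_\pi$ consist of exact
differentials. It lies in the linear subspace $\cW'$ on which $c_j=0$ for
the multiples $j\le M$ of $p$. The affine subspace $\Sigma\simeq\A^d$ of
$\cW'$ given by $c=(0,\ldots,0,1)$ is invariant and has the fixed point
$\be$. The expected dimension of $N_\pi\cap\Sigma$ is the number of
multiples $j\le M$ of $p$ in $J$. By Lemma~\ref{lem-dimension} with
$M_0=-1$, the intersection is proper. The class of $N_\pi$ in $\cW'$ is
therefore the degree of an effective cycle of cones in $\Sigma$ with
support $N_\pi\cap\Sigma$. This degree $\delta$ is nonnegative, and it is
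positive exactly when $\be\in N_\pi$. We obtain
\[
 \deg_MN_\pi=\delta\prod_{j\in J,\ p\mid j,\ 0<j<M}(j-M).
\]
The product is nonzero and does not depend on $\pi$. Since $L(a)$ is
effective, \eqref{eq-degM} gives (2).

Let $m=1$. If $d\le p$, the description of $N_\pi$ by primitives is valid
over $W(k)$, since $d-\ell<p$. Thus $E_\pi=N_\pi$ for all $\pi$, and
$\nu(a)\ge0$ is the multiplicity of $N_{\mathrm{top}}$ in $L(a)$. For
general $d$, the variety $N_\pi$ consists of exact differentials exactly
when all blocks have size at most $p$. By the product decomposition in the
proof of Lemma~\ref{lem-factor}, its multiplicity in $L(a)$ is then
$\nu_\pi(a)$. This vanishes if a block has size one. Now (3) follows from
\eqref{eq-degM} with $\delta_\pi=|\deg_MN_\pi|$.
\end{proof}

\section{The generating series and its coefficients}\label{sec-coeff}

Take variables $t_a$ for $a\in\Fp^\times$, with $t_{\alpha a}=t_a$ for
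$\alpha\in H$. For a list $b$, write $t^b=\prod t_{b_i}$. Set
\[
 h=\frac{p-1}{m},\qquad \tau=\sum_{a\in\Fp^\times}t_a,\qquad
 \lambda_\zeta=\sum_{a\in\Fp^\times}t_a(1-\zeta^a).
\]
With $\zeta$ running over the $h$ representatives used in \eqref{eq-N}, set
\[
 \Delta_+(y)=\prod_\zeta(y+\lambda_\zeta),\qquad
 \Delta(y)=y\Delta_+(y)^m,\qquad
 \prod_\zeta(1+\lambda_\zeta)^{M/p}=\sum_{d\ge0}F_{M,d},
\]
where $F_{M,d}\in\Q[t]$ is homogeneous of degree $d$. Then $N(b)$ is the
derivative of $F_{md-1,d}$ with respect to $t_{b_1},\ldots,t_{b_d}$. It is
nonzero exactly when $t^b$ occurs in $F_{md-1,d}$.

The equation $\Delta(y)=w^p$ has a unique formal solution
\[
 y(w)=w-\tau+\sum_{\beta\ge2}\theta_\beta w^{1-\beta},
\]
with $\theta_\beta\in\Q[t]$ homogeneous of degree $\beta$. The polynomials
$\theta_2,\ldots,\theta_p$ are, up to constants, the flat coordinates of
$\Delta$ in the sense of \cite{Dubrovin}. For general $m$, both $\Delta$
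and $y(w)$ are obtained from the case $m=1$ by identifying variables. We
write $F^{\cyc}_{M,d}$ for the polynomial for $m=1$ after the same
identification. The symbol $\Res$ denotes the coefficient of $w^{-1}dw$,
which is also the coefficient of $y^{-1}dy$.

\begin{lemma}\label{lem-lagrange}
Let $M=U+md$ with $M\ne0$.
\begin{enumerate}
\item The coefficient of $w^{-d}$ in $(y/w)^{-U/m}$ is $(U/M)F_{M,d}$. For
$d\ge1$, the coefficient of $w^{-d}$ in $-\log(y/w)$ is
$F^{\cyc}_{d,d}/d$.
\item Let $\partial$ be the sum of the derivatives with respect to the $h$
distinct variables. Then $m\,\partial F_{M,d+1}=(pU-M)F_{M,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
 \Res y^{-U/m}w^{M/m-1}dw=\frac UM\Res w^{M/m}y^{-U/m-1}dy .
\]
Now use $w^{M/m}=y^{M/m}\prod_\zeta(1+\lambda_\zeta/y)^{M/p}$. The
logarithm is treated in the same way. For (2), note that
$\partial\lambda_\zeta=p$. Euler's identity then gives
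$\partial F_{M,d+1}=(hM-pd)F_{M,d}$, and $m(hM-pd)=pU-M$.
\end{proof}

\begin{lemma}\label{lem-identify}
We have
\begin{equation}\label{eq-theta}
 \theta_d=\frac1{d!}\sum_{a\in(\Fp^\times)^d}\nu^{\cyc}(a)\,t^a
 \qquad(d\ge2).
\end{equation}
If $m=1$ and $d\ge2$, then $N(a)=-(d-1)\nu(a)$. If $m>1$, then
$N(a)=\nu(a)$.
\end{lemma}

\begin{proof}
Multiply the right side of \eqref{eq-theta} by $w^{1-d}$ and sum over
$d\ge2$. Call the result $g(w)$, and set $Y=w+g(w)$. For a series $\phi$,
Lagrange's formula reads
\begin{equation}\label{eq-lagrange}
 \phi(w)\frac{dw}{dY}=\sum_{\ell\ge0}\frac1{\ell!}
 \Bigl(-\frac d{dY}\Bigr)^\ell\bigl(g(Y)^\ell\phi(Y)\bigr).
\end{equation}

Let $m=1$ and $\phi(w)=1/w$. The terms of $g^\ell\phi$ of degree $d$ in
$t$ are multiples of $Y^{\ell-d-1}$. Differentiation contributes the
factor $d!/(d-\ell)!$. The part of degree $d$ on the right of
\eqref{eq-lagrange} is therefore
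\[
 Y^{-d-1}\sum_at^a\sum_\pi\frac{\nu_\pi(a)}{(d-\ell(\pi))!}
 =Y^{-d-1}\sum_{a_1+\cdots+a_d=0}t^a
\]
by \eqref{eq-recursion}. Summing over $d$ gives
\[
 \frac1w\frac{dw}{dY}=\frac1p\sum_{\zeta^p=1}\frac1{Y-\sum_at_a\zeta^a}
 =\frac{\Delta'(Y-\tau)}{p\,\Delta(Y-\tau)} .
\]
Hence $w^p=\Delta(Y-\tau)$. So $y=Y-\tau$, which is \eqref{eq-theta}.
Lemma~\ref{lem-lagrange}(1) with $U=-1$ gives
$\theta_d=-F_{d-1,d}/(d-1)$, and the assertion for $m=1$ follows.

Let $m>1$ and set $\gamma=1-1/m$. Let $a$ now run over lists of $d$
representatives of $\Fp^\times/H$. By \eqref{eq-recursion}, the number
$\nu(a)$ does not depend on the representatives. Take
\[
 \phi(w)=\sum_{d\ge0}\frac{w^{-d-\gamma}}{d!}\sum_a\nu(a)t^a .
\]
The $\alpha_i$ of a block are defined up to a common factor, so each
factor $g$ contributes an additional factor $m$. The part of degree $d$ on
the right of \eqref{eq-lagrange} is
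\[
 \frac{Y^{-d-\gamma}}{d!}\sum_at^a\sum_\pi\nu_\pi(a)\,m^{\ell}\,
 \frac{\Gamma(d+\gamma)}{\Gamma(d-\ell+\gamma)}
 =\frac{\Gamma(d+\gamma)}{d!\,\Gamma(\gamma)}\,\tau^dY^{-d-\gamma}.
\]
Here we used \eqref{eq-recursion} and
$j_1\cdots j_i=m^i\Gamma(i+\gamma)/\Gamma(\gamma)$. The sum over $d$ is
$(Y-\tau)^{-\gamma}=y^{-\gamma}$. Thus $\phi=m\,d(y^{1/m})/dw$. By
Lemma~\ref{lem-lagrange}(1) with $U=-1$, the coefficient of
$w^{-d-\gamma}$ in this derivative is $F_{md-1,d}$.
\end{proof}

Call a homogeneous polynomial \emph{nonnegative} if its coefficients are
nonnegative. Call it \emph{positive} if every monomial of its degree has a
positive coefficient. Let $\Phi_i(y)$ be the polynomial part of
$\Delta(y)^{i/p}$. This is the $i$-th Faber polynomial of $y(w)$, and it
is characterized by an expansion
\[
 \Phi_i(y(w))=w^i+\sum_{e\ge1}C_{i,e}w^{-e}.
\]
The polynomial $C_{i,e}$ is homogeneous of degree $i+e$.

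\begin{lemma}\label{lem-signs}
\begin{enumerate}
\item Let $e>0$ be prime to $p$ and let $1\le i<p$. Then
$(-1)^{\lfloor e/p\rfloor}F^{\cyc}_{e,e}$ and
$(-1)^{\lfloor e/p\rfloor}C_{i,e}$ are nonnegative.
\item For $\gamma>0$ and $d<p$, the coefficient of $w^{-d}$ in
$(y/w)^{-\gamma}$ is positive. The polynomial $\Delta_+(0)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Except for the last assertion, we may assume $m=1$. By \eqref{eq-theta}
and Proposition~\ref{prop-limit}(3), the polynomials
$\theta_2,\ldots,\theta_p$ are nonnegative. Moreover, for $p\nmid M$,
\begin{equation}\label{eq-possum}
 (-1)^{\lfloor M/p\rfloor}\theta_{M+1}\in\Q_{\ge0}[\theta_2,\ldots,\theta_p].
\end{equation}
Lemma~\ref{lem-lagrange} gives $F_{e,e}=\partial\theta_{e+1}$, so
$F_{e,e}$ has the stated sign. In particular, the coefficients of
$-\log(y/w)$ are nonnegative in degrees below $p$. The first of them is
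$\tau$. Exponentiating proves the first assertion of (2). For any $m$, the
second follows, since $\Delta_+(0)=F_{p,h}$ is $p$ times the coefficient
of $w^{-h}$ in $(y/w)^{-1/m}$.

It remains to treat $C_{i,e}$. Define $y(w)$ in the same way for an
arbitrary monic polynomial $\Delta$ of degree $p$. Then
$\tau,\theta_2,\ldots,\theta_p$ are coordinates on the space of such
polynomials, and each $\theta_\beta$ is a universal polynomial in
$\theta_2,\ldots,\theta_p$. For our $\Delta$ with $m=1$, the roots of
$\Delta(Y-\tau)$ are the linear forms $\sum_at_a\zeta^a$. Their only
relation is that their sum is zero. So $\theta_2,\ldots,\theta_p$ are
algebraically independent, and \eqref{eq-possum} holds for the universal
polynomials.

Let a dot denote differentiation with respect to $\theta_{p+1-i}$. From
$\Delta(y(w))=w^p$ we get
\[
 \dot\Delta(y(w))\,y'(w)=-pw^{p-1}\dot y(w)
 =-p\Bigl(w^{i-1}+\sum_{\beta>p}\dot\theta_\beta w^{p-\beta}\Bigr).
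\]
The left side is the derivative of a polynomial in $y(w)$. Integrating and
using the characterization of $\Phi_i$ gives
$C_{i,e}=-(i/e)\dot\theta_{p+e+1}$. Now apply \eqref{eq-possum} with
$M=p+e$.
\end{proof}

The next proposition is the reason that no condition arises beyond the
first level.

\begin{proposition}\label{prop-full}
Set $U=\max(1,m-1)$. Let $d\ge0$ and suppose that $M=U+md$ is prime to
$p$. Then $F_{M,d}$ or $-F_{M,d}$ is positive.
\end{proposition}

\begin{proof}
We first treat $m=1$, by induction on $M$, and then $m>1$. Write
$(y/w)^{-U/m}=\sum_jA_jw^{-j}$. By Lemma~\ref{lem-lagrange}(1), it
suffices to consider $A_d$. Since $hU\le p-1$, the polynomials $A_j$ with
$j\le hU$ are positive by Lemma~\ref{lem-signs}(2). So let $d=hU+e$ with
$e\ge1$. Then $M=pU+me$ and $p\nmid e$.

We have $\Delta_+(y(w))^U=\sum_jA_jw^{hU-j}$. It follows that
$\Delta_+^U=\sum_{i=0}^{hU}A_{hU-i}\Phi_i$, and hence
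\begin{equation}\label{eq-Ad}
 A_d=\sum_{i=1}^{hU}A_{hU-i}\,C_{i,e}.
\end{equation}
By Lemma~\ref{lem-signs}(1), there is no cancellation in this sum.

Suppose that a monomial $t^b$ of degree $d$ is missing from $A_d$. Let
$\mathcal R$ be the quotient of $\Q[t]$ by the monomials which do not
divide $t^b$. The $A_{hU-i}$ are positive, so \eqref{eq-Ad} forces
$C_{i,e}=0$ in $\mathcal R$ for $1\le i\le h$. Set
\[
 \Psi=\Delta(y)^{e/p}=\sum_{j\le e}\psi_jy^j,\qquad
 \psi_j=F^{\cyc}_{e,e-j}.
\]
Integration by parts gives $eC_{i,e}=-\Res\Phi_i'(y)\Psi\,dy$. Therefore
$\psi_{-1},\ldots,\psi_{-h}$ vanish in $\mathcal R$. The series $\Psi$
satisfies
\begin{equation}\label{eq-ode}
 py\Delta_+\Psi'=e(\Delta_++my\Delta_+')\Psi .
\end{equation}
Suppose that $j>h$ is least with $\psi_{-j}\ne0$ in $\mathcal R$. The
coefficient of $y^{h-j}$ in \eqref{eq-ode} gives $p(j+e)\psi_{-j}=0$, a
contradiction. Thus $\Psi$ is a polynomial over $\mathcal R$.

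The constant term of \eqref{eq-ode} now gives $\Delta_+(0)\psi_0=0$ in
$\mathcal R$. The first factor is positive, the coefficients of the second
have one sign, and the degree $h+e$ is at most $d$. Hence $\psi_0=0$ in
$\mathcal R$. The linear term of \eqref{eq-ode} then gives
\[
 (p-e)\,\Delta_+(0)\,\psi_1=0\quad\text{in }\mathcal R .
\]
But $\psi_1=F^{\cyc}_{e,e-1}$ is positive up to sign, by the case $m=1$
with $e$ in place of $M$. So the left side is positive up to sign and has
degree less than $d$. It cannot vanish in $\mathcal R$.
\end{proof}

\begin{corollary}\label{cor-complete}
Let $M\in J$ be prime to $p$, and let $U\in J$ with $0<U\le M$. Every list
of $(M-U)/m$ elements of $\Fp^\times$ extends to a list $a$ of $(M+1)/m$
elements with $N(a)\ne0$.
\end{corollary}

\begin{proof}
Extend the list arbitrarily to the length $d$ of
Proposition~\ref{prop-full}. Its monomial then occurs in $F_{M,d}$. By
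Lemma~\ref{lem-lagrange}(2), the polynomial $F_{M,d}$ is a multiple of
$\partial F_{M,d+1}$. So some extension of the list by one entry occurs in
$F_{M,d+1}$. This suffices for $m>1$. For $m=1$ we repeat the last step
once.
\end{proof}

\section{The new branch points}\label{sec-new}

Let $U=-1$ or let $U$ be a positive element of $J$, and set $r=(U+1)/m$.
Let $b$ be a list of $d\ge1$ elements of $\Fp^\times$, and set $M=U+md$.
We assume that either $M=pU$, or $M>pU$ and $p\nmid M$. If $m=1$ and
$U=-1$, we also assume $\sum b_i=0$. In the application, $U$ and $M$ are
consecutive jumps, and $U=-1$ corresponds to the first level. Set
$s_j(x)=\sum b_ix_i^j$ and $P=\prod(S-x_i^m)$.

Consider the affine space of tuples $(v,D,x,c)$, where $D$ is monic of
degree $r$, the sequence $c$ is annihilated by $DP$, and $c_0=0$ if $m=1$.
Let $\cX$ be the closure of the locus
\[
 v\ne0,\qquad z=vc-s(x)\ \text{ is annihilated by }D,
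\]
and let $\cX_0$ be its fibre at $v=0$. The polynomial $D$ and the sequence
$z$ will come from the old branch points. For $U=-1$, the set $\cX_0$ is
the support of $L(b)$. Set
\[
 I=\{j\in J\mid 0<j\le M,\text{ and }j\le pU\text{ if }p\mid j\},\qquad
 \kappa=\#\{j\in J\mid p\mid j,\ pU<j\le M\}.
\]
The locus $v\ne0$ has coordinates $v$, $D$, $x$ and the $z_j$ with
$0<j\le U$. Counting them shows that $\cX$ is irreducible and
\begin{equation}\label{eq-dimX}
 \dim\cX=1+r+|I|+\kappa .
\end{equation}

Since $s_{pj}=s_j^p$, we have on $\cX$ the identity
\begin{equation}\label{eq-frob}
 vc_{pj}-v^pc_j^p=z_{pj}-z_j^p .
\end{equation}
Let $D^{(p)}$ be obtained by raising the coefficients of $D$ to the $p$-th
power. It annihilates the right side of \eqref{eq-frob}, as a sequence in
$j$. Dividing by $v$ and setting $v=0$, we find that
\begin{equation}\label{eq-cartier}
 D^{(p)}\text{ annihilates }(c_{pj})_{j\in J}\text{ on }\cX_0 .
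\end{equation}

Give the $x_i$ weight one and the roots of $D$ weight $m$. The space of
pairs $(D,x)$ is then a cone with vertex $(S^r,0)$. The set $\cX_0$ is
stable under scaling $c$. It is also stable under scaling $(D,x)$ by
$\lambda$ and each $c_j$ by $\lambda^j$. Let $Z$ be the fibre of $\cX_0$
over the vertex. By \eqref{eq-cartier}, it is contained in the space
$V\simeq\A^{|I|}$ of sequences supported on $I$. Let $\be\in V$ be the
sequence with $c_M=1$ and no other nonzero term.

We first determine when $Z=V$. Let $\cC$ be the cone of pairs $(D,x)$ for
which $dX/(DP)(X^m)$ is exact. Lemma~\ref{lem-dimension} gives
$\dim\cC\le r+\kappa$.

\begin{lemma}\label{lem-cut}
Suppose $M>pU$. Let $\cK$ be a closed cone of pairs $(D,x)$ with
$\dim(\cK\cap\cC)\le l$. There are $l$ homogeneous polynomials in $(D,x)$
of positive degree with the following property. Near any point of $Z$ with
$c_M\ne0$, their common zeros on the part of $\cX_0$ above $\cK$ lie in
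$Z$.
\end{lemma}

\begin{proof}
Choose the polynomials so that the vertex is their only common zero on
$\cK\cap\cC$. If the assertion fails, there is a formal arc of common
zeros which is centred at the given point and is not contained in $Z$.
After a ramified base change, choose $\lambda$ in the maximal ideal of the
arc such that $\lambda^{-1}\cdot(D,x)$ is integral and does not reduce to
the vertex. Replace $(D,x)$ by this pair and $c_j$ by $\lambda^{M-j}c_j$.
The centre of the new arc lies in $\cX_0$ and has $c_j=0$ for $j<M$ and
$c_M\ne0$. Since $pU<M$, the first $r$ terms of $(c_{pj})$ vanish there.
By \eqref{eq-cartier}, all its terms vanish. The centre therefore lies
above $\cK\cap\cC$, contrary to the choice of the polynomials.
\end{proof}

\begin{lemma}\label{lem-all}
Suppose $M>pU$. If $Z$ contains a point with $c_M\ne0$, then $Z=V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-cut} to the whole space, with $l=r+\kappa$. By
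\eqref{eq-dimX}, the common zeros on $\cX_0$ have dimension at least $|I|$
at the given point. So the closed subset $Z$ of $V$ has dimension $|I|$.
\end{proof}

\begin{proposition}\label{prop-ZV}
If $U=-1$, then $Z=V$ if and only if $N(b)\ne0$. If $U>0$, then $Z=V$ for
every $b$.
\end{proposition}

\begin{proof}
For $U=-1$, combine Lemma~\ref{lem-all}, Proposition~\ref{prop-limit}(2)
and Lemma~\ref{lem-identify}.

Let $U>0$ and $M>pU$. By Corollary~\ref{cor-complete}, we can add $r$
entries to $b$ and obtain a list $a$ with $N(a)\ne0$. Let $x'$ denote the
$r$ additional coordinates. Setting $D=\prod(S-x_i'^m)$ maps the family
defining $L(a)$ into $\cX$. Since $\be$ lies on $L(a)$, it lies in $Z$.
Lemma~\ref{lem-all} gives $Z=V$.

Finally, let $M=pU$, and take $\bar c\in V$ with $\bar c_M\ne0$. There are
$d$ indices $j\in J$ with $j<pU$ and $p\nmid j$. The corresponding $s_j$
have Jacobian $\det(jb_ix_i^{j-1})$, which is a nonzero polynomial. So
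they map $K^d$ onto a dense subset of $K^d$ for the valuation topology.
For each such $j$, exactly one of the integers $jp^l$ with $l\ge0$ lies in
$(U,pU]$. We can therefore choose $x\in K^d$ such that
\begin{equation}\label{eq-window}
 s_j(x)/\varpi\ \text{ reduces to }\ \bar c_j
 \qquad\text{for }j\in J,\ U<j\le pU .
\end{equation}

We claim that $x\in\fm^d$. Suppose that $\beta\ge1$ of its coordinates
have absolute value at least one. Set
\[
 P_1=\prod_{|x_i|<1}(S-x_i^m),\qquad P_2=\prod_{|x_i|\ge1}(1-S/x_i^m).
\]
Split the linear form $f(S^l)=s_{U+m+ml}(x)/\varpi$ on $K[S]$ as $f_1+f_2$
according to the same two sets of coordinates. Then $f_i$ kills the
multiples of $P_i$. By Nakayama's lemma, the polynomials over $\cO$ of
degree less than $d$ decompose as
\[
 \cO[S]_{<d}=P_1\cO[S]_{<\beta}\oplus P_2\cO[S]_{<d-\beta}.
\]
The form $f$ is integral on this module by \eqref{eq-window}. Hence so are
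$f_1$ and $f_2$. As $S^{d-1}\equiv S^{\beta-1}P_1\pmod\fm$, we have
$f_1(S^{d-1})\in\fm$. The form $f_2$ extends to Laurent polynomials and
kills $S^{-1}P_2$, so $f_2(S^{-1})\in\cO$. Now $S^{-1}$ and $S^{d-1}$
correspond to the exponents $U$ and $pU$. Therefore
\[
 f_2(S^{d-1})=\varpi^{p-1}f_2(S^{-1})^p\in\fm .
\]
This contradicts $\bar c_M\ne0$ and proves the claim.

Take $v=\varpi$ and $D=S^r$. Take $c_j=\bar c_j$ for $j\le U$ and
$c_j=s_j(x)/\varpi$ for $j>U$. This is an $\cO$-point of $\cX$, and its
centre shows that $\bar c\in Z$. Since $Z$ is closed, $Z=V$.
\end{proof}

It remains to prescribe $D$ and $z$. We use the following form of
Chevalley's openness criterion \cite[14.4.4]{EGA}.

\begin{lemma}\label{lem-open}
Let $f\colon\cX\to\cB$ be a morphism of irreducible affine varieties over
$k$, with $\cB$ normal. Suppose that the fibre through $\xi\in\cX(k)$ has
dimension at most $\dim\cX-\dim\cB$ at $\xi$. Then every $\cO$-point of
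$\cB$ centred at $f(\xi)$ lifts to an $\cO$-point of $\cX$ centred at
$\xi$.
\end{lemma}

\begin{proof}
Cut $\cX$ by $\dim\cX-\dim\cB$ functions so that $\xi$ is isolated in its
fibre, and take a component through $\xi$. It dominates $\cB$. By
Zariski's main theorem, we may assume that it is finite over $\cB$. We may
then replace it by the normalization of $\cB$ in a finite normal extension
of function fields. The given point has a lift, since $K$ is algebraically
closed and the map is finite. As $\cB$ is normal, the automorphism group
is transitive on the points above $f(\xi)$. So some translate of the lift
has the required centre.
\end{proof}

\begin{proposition}\label{prop-solve}
Suppose $Z=V$. Let $\bar c\in V$ satisfy $\bar c_M\ne0$, and
$\bar c_{pU}\ne0$ if $U>0$. Let $D\in\cO[S]$ be monic with reduction
$S^r$. Let $z$ be a sequence annihilated by $D$, with $z_j\in\fm$ for
$j>0$, and with $z_0=-\sum b_i$ if $m=1$. Assume that
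$(z_{pj}-z_j^p)/\varpi$ reduces to $\bar c_{pj}$ for $0<j\le U$. Then
there is $x\in\fm^d$ such that $(z_j+s_j(x))/\varpi$ reduces to $\bar c_j$
for every $j\in J$.
\end{proposition}

\begin{proof}
Take coordinates $v$, $D$, $(z_j)_{0<j\le U}$ and $(c_j)_{j\in I}$. Extend
$z$ by the recurrence $D$, with $z_0=-\sum b_i$ if $m=1$. Let $\cB$ be
defined by the equations \eqref{eq-frob} for $0<j\le U$. There is an
evident morphism $f\colon\cX\to\cB$.

We check that $\cB$ is normal. For $v\ne0$ the equations determine the
$c_{pj}$ successively. So this part is smooth and irreducible of dimension
$1+r+|I|$. For $v=0$ they read $z_j^p=z_{pj}$, where the right sides have
degree at most one in the coordinates $z_j$. So the fibre at $v=0$ is
finite and flat over the space of pairs $(D,c)$. It is \'etale where $D$
has distinct nonzero roots. Indeed, by Vandermonde's determinant, a
sequence annihilated by such a $D$ is determined by its terms $z_{pj}$
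with $j\le U$. Thus $\cB$ is an irreducible complete intersection which is
regular in codimension one. It is normal, and
$\dim\cX-\dim\cB=\kappa$.

Let $\xi\in Z$ be the point $\bar c$. On the fibre of $f$ through $\xi$ we
have $D=S^r$, and \eqref{eq-cartier} gives $c_{pj}=0$ for $j>U$. In
particular $c_j=\bar c_j$ for all $j\le M$. If $U>0$, the Cartier image of
$\omega_c$ has a pole of order exactly $U+1$ at zero. Then $\omega_c$ has
a pole of order at least $pU+1$ there. So the fibre lies above the cone
$\cK$ on which $S^{(pU+1)/m}$ divides $DP$. If $U=-1$, let $\cK$ be the
whole space. When $M=pU$, the cone $\cK$ is the vertex and the fibre is a
point. When $M>pU$, Lemma~\ref{lem-dimension} gives
$\dim(\cK\cap\cC)\le\kappa$. By Lemma~\ref{lem-cut}, the fibre has
dimension at most $\kappa$ at $\xi$.

Now take $v=\varpi$ and the given $D$ and $z$. Set $c_j=\bar c_j$ for
$j\in I$ prime to $p$, and define the other $c_j$ with $j\in I$ by
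\eqref{eq-frob}. By hypothesis, this is an $\cO$-point of $\cB$ centred at
$f(\xi)$. Lift it by Lemma~\ref{lem-open}. We obtain $x\in\fm^d$ and a
sequence $c=(z+s(x))/\varpi$ whose terms with $j\le M$ reduce to
$\bar c_j$. It is annihilated by $DP\equiv S^{r+d}\pmod\fm$, so its later
terms lie in $\fm$.
\end{proof}

\section{Proofs of the main theorems}

We apply Section~\ref{sec-new} to the congruences \eqref{eq-solution}, one
Witt coordinate at a time.

\begin{lemma}\label{lem-step}
Let $n\ge2$ and let $a$ be admissible. Suppose that points $x_i'\in\fm$
form a solution of level $n-1$ for the entries $a_i'$ of $a$ which are
nonzero modulo $p^{n-1}$. Then they extend to a solution of level $n$ for
$a$.
\end{lemma}

\begin{proof}
Set $U=u_{n-1}$ and $M=u_n$. Write the remaining entries of $a$ as
$p^{n-1}b_1,\ldots,p^{n-1}b_d$. There are $r=(U+1)/m$ points $x_i'$, and
$M=U+md$. The sequence
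\[
 \Pi_j=\sum_ia_i'[x_i']^j\in W_n(\cO)
\]
is annihilated by $\widetilde D=\prod(S-[x_i']^m)$. Let $D\in\cO[S]$ be
the image of $\widetilde D$ modulo $p$.

Modulo $p^{n-1}$, each $\Pi_j/\mu$ is integral and reduces to $\rho_j$.
For $j\le U$, choose $\Gamma_j\in W_n(\cO)$ congruent to $\Pi_j/\mu$
modulo $p^{n-1}$, with $\Gamma_0=0$ if $m=1$. Extend $\Gamma$ by the
recurrence $\widetilde D$. The congruence then holds for all $j$, and
$\Gamma_j\in W_n(\fm)$ for $j>U$. Write $\bar\Gamma_j$ for the image in
$W_n(k)$. Define $z_j\in\cO$ and $\bar c_j\in k$ by
\[
 \Pi_j-\mu\Gamma_j=p^{n-1}[z_j],\qquad
 \rho_j-\bar\Gamma_j=p^{n-1}[\bar c_j].
\]
The map $z\mapsto p^{n-1}[z]$ is $W_n(\cO)$-linear, so $D$ annihilates
$z$. We have $z_j\in\fm$ for $j>0$. If $m=1$, admissibility gives
$z_0=-\sum b_i$.

For $j>U$ we have $p^{n-1}[\bar c_j]=\rho_j$. By \eqref{eq-rho} and the
description of the jumps which follows it, $\bar c$ lies in $V$, and both
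$\bar c_M$ and $\bar c_{pU}$ are nonzero. Since
$\Pi_{pj}=\varphi(\Pi_j)$, we also have
\[
 p^{n-1}\Bigl[\frac{z_{pj}-z_j^p}{\varpi}\Bigr]
 =\frac{\varphi(\mu)}{\mu}\varphi(\Gamma_j)-\Gamma_{pj}.
\]
The right side reduces to
$p\varphi(\rho_j)-\bar\Gamma_{pj}=p^{n-1}[\bar c_{pj}]$. Thus
Propositions~\ref{prop-ZV} and~\ref{prop-solve} apply and give
$x\in\fm^d$. For every $j\in J$, the element
\[
 \mu^{-1}\Bigl(\Pi_j+\sum_ip^{n-1}b_i[x_i]^j\Bigr)
 =\Gamma_j+p^{n-1}\Bigl[\frac{z_j+s_j(x)}{\varpi}\Bigr]
\]
then reduces to $\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
We begin with (2). Write the given lift of the quotient as in
Lemma~\ref{lem-kummer}, and choose a preimage under $\sharp$ of each of
its points $\xi_l$. By Lemma~\ref{lem-tilt}, these preimages form a
solution of level $i$. Repeated use of Lemma~\ref{lem-step} extends it to
a solution of level $n$. Apply $\sharp$, keep the old points, and move the
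new ones slightly so that Lemma~\ref{lem-kummer} applies. We obtain a lift
of type $a$. Its Kummer function agrees with the given one modulo $p^i$-th
powers, so its quotient is the given lift.

By (2), it suffices to prove (1) for $n=1$. Take $U=-1$, $M=u_1$ and $b=a$
in Section~\ref{sec-new}. The sequence $\rho$ lies in $V$ and has
$\rho_M\ne0$. If $N(a)\ne0$, then $Z=V$ by Proposition~\ref{prop-ZV}.
Proposition~\ref{prop-solve} with $D=1$ and $z=0$ gives a solution of
level one, and hence a lift. Conversely, a lift gives a solution $x$. With
$v=\varpi$ and $c=s(x)/\varpi$, it defines an $\cO$-point of $\cX$ whose
centre is $\rho\in Z$. Lemma~\ref{lem-all} gives $Z=V$, so $N(a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $m=2$ in Theorem~\ref{thm-general}(1). For $\zeta=e^{2\pi il/p}$ we
have $2-\zeta^a-\zeta^{-a}=4\sin^2(\pi la/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
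For (1), apply Corollary~\ref{cor-complete} with $M=u_1$ and $U=1$ to the
reductions of $a_2,\ldots,a_d$.

For (2), set $t_1=t$ and set the other variables of
Section~\ref{sec-coeff} equal to zero. With $M=2d-1$, the polynomial
$F_{M,d}$ is the coefficient of $Y^{-1}$ in $(Y\Delta_+(Y^2))^{M/p}$.
Substitute $Y=s-t/s$. Then
$Y^2+\lambda_\zeta=(s-\zeta t/s)(s-\zeta^{-1}t/s)$, so
$Y\Delta_+(Y^2)=s^p-t^p/s^p$. Hence $F_{M,d}$ is the coefficient of
$s^{-1}$ in
\[
 s^M\bigl(1-t^ps^{-2p}\bigr)^{M/p}\bigl(1+ts^{-2}\bigr).
\]
It vanishes unless $d\equiv0$ or $1\pmod p$. In those cases it equals
$\pm\binom{M/p}{\lfloor d/p\rfloor}t^d$, which is nonzero since
$p\nmid M$. The condition on $d$ says that $u_1\equiv\pm1\pmod p$.

If $p=3$, both congruences in (2) always hold. If $u_1=1$, then $d=1$ and
the coefficient in Theorem~\ref{thm-main} equals one. This proves (3).
\end{proof}

\begin{thebibliography}{99}

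\bibitem{BW}
I.~I. Bouw and S.~Wewers.
The local lifting problem for dihedral groups.
\emph{Duke Math. J.} 134 (2006).

\bibitem{BWZ}
I.~I. Bouw, S.~Wewers and L.~Zapponi.
Deformation data, Belyi maps, and the local lifting problem.
\emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{CP}
D.~Chen and M.~Prado.
Counting differentials with fixed residues.
Preprint, 2023.

\bibitem{CGH}
T.~Chinburg, R.~Guralnick and D.~Harbater.
Oort groups and lifting problems.
\emph{Compos. Math.} 144 (2008).

\bibitem{DDKOT}
H.~Dang, S.~Das, K.~Karagiannis, A.~Obus and V.~Thatte.
Local Oort groups and the isolated differential data criterion.
arXiv:1912.12797.

\bibitem{Dubrovin}
B.~Dubrovin.
Geometry of 2D topological field theories.
In \emph{Integrable systems and quantum groups}, Lecture Notes in Math.
1620, Springer, 1996.

\bibitem{EG}
D.~Edidin and W.~Graham.
Equivariant intersection theory.
\emph{Invent. Math.} 131 (1998).

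\bibitem{GM}
B.~Green and M.~Matignon.
Order $p$ automorphisms of the open disc of a $p$-adic field.
\emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{EGA}
A.~Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
\emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{Hayashi}
T.~Hayashi.
The strong Oort conjecture in odd characteristic.
arXiv:2612.26207.

\bibitem{Henrio}
Y.~Henrio.
Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des
couronnes $p$-adiques formels.
arXiv:math/0011098.

\bibitem{KR}
J.~Kalita and A.~Ray.
The local lifting conjecture for dihedral groups of order $2p^n$.
arXiv:2611.29297, version of November 22, 2026.

\bibitem{KW}
M.~Kosters and D.~Wan.
Genus growth in $\Z_p$-towers of function fields.
\emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem{Obus}
A.~Obus.
A generalization of the Oort conjecture.
\emph{Comment. Math. Helv.} 92 (2017).

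\bibitem{OW}
A.~Obus and S.~Wewers.
Cyclic extensions and the local lifting problem.
\emph{Ann. of Math.} 180 (2014).

\bibitem{Pop}
F.~Pop.
The Oort conjecture on lifting covers of curves.
\emph{Ann. of Math.} 180 (2014).

\bibitem{Saidi}
M.~Sa\"idi.
Fake liftings of Galois covers between smooth curves.
\emph{Adv. Stud. Pure Math.} 63 (2012).

\bibitem{Scholze}
P.~Scholze.
Perfectoid spaces.
\emph{Publ. Math. IH\'ES} 116 (2012).

\bibitem{Sugiyama}
T.~Sugiyama.
The moduli space of polynomial maps and their fixed-point multipliers.
\emph{Adv. Math.} 322 (2017).

\end{thebibliography}
\end{document}
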